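# A Short Proof of Exponential Ergodicity for Jump Type Stochastic Differential Equations with Non-Lipschitz Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives an elementary proof of the theorem of Xi and Zhu on exponential ergodicity of jump type stochastic differential equations with super linear and non-Lipschitz coefficients. The solution is constructed by Euler's method. A coupling of one Euler step then yields an explicit total variation bound for any two starting points. This bound gives both the strong Feller property and the overlap required in Harris' argument, so irreducibility is not needed. The non confluence and Feller theorems of Xi and Zhu follow from the same lemmas.

**Mathematics Subject Classification.** 60H10, 60J25, 60J60, 60J76.

## 1 Introduction

Fix a $\sigma$-finite measure space $(U,\mathfrak U,\nu)$ and coefficients $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ and $c:\mathbb R^d\times U\to\mathbb R^d$. We study the equation
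$$dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t)+\int_U c(X(t-),u)\,\widetilde N(dt,du).\tag{1.1}$$
Here $W$ is a Brownian motion in $\mathbb R^d$, and $\widetilde N$ is an independent compensated Poisson random measure with intensity $dt\,\nu(du)$.

Xi and Zhu (2019) treat (1.1) under one-sided, non-Lipschitz conditions. Their work culminates in their Theorem 6.6, which we take as its main theorem: with uniform ellipticity and a Lyapunov function $V$, the solution is $(1+V)$-exponentially ergodic. Their proof has four stages.

1. A strong solution is obtained from a martingale problem and the Yamada–Watanabe theorem (their Theorem 2.8).
2. A coupling process gives the strong Feller property (their Theorem 5.2).
3. Approximate controllability and Girsanov's theorem give irreducibility.
4. Meyn–Tweedie theory gives the exponential rate.

The passage through irreducibility is also used in Qiao (2014) and, for uniqueness of the invariant measure, in the later work of Kunwai and Zhu (2020).

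Can irreducibility and the coupling process be avoided? We replace the second and third stages by one inequality,
$$d_{TV}\big(P_t(x,\cdot),P_t(z,\cdot)\big)\le\varphi\Big(\frac{|x-z|}{\sqrt{2\lambda_0t}}\Big),\qquad 0<t\le t_0,\quad x,z\in\mathbb R^d.\tag{1.2}$$
The function $\varphi$ is explicit and Lipschitz, with $\varphi(0)=0$ and $\varphi<1$. For nearby points, (1.2) is the strong Feller estimate. For distant points, it says that the two laws overlap, which together with $V$ is enough for ergodicity. We prove (1.2) by coupling the Euler chains that also construct the solution. Thus the whole proof of the main theorem needs only basic stochastic calculus and the Markov property.

Most of the tools have a history. Euler's method for monotone equations follows Krylov (1990). Lan and Wu (2014) apply it to jump equations under a condition like Assumption 2.2(b), and Section 2 is a condensed form of their argument that also covers Assumption 2.2(a). Reflection coupling is due to Lindvall and Rogers (1986). Reflecting only a constant part of the noise comes from Priola and Wang (2006); see Majka (2019) for jump diffusions. Switching the reflection off near the diagonal appears in Eberle (2016). Euler chains are coupled by reflection in Eberle and Majka (2019) and De Bortoli and Durmus (2019). One-dimensional supersolutions serve as moduli of continuity in Andrews and Clutterbuck (2009) and Porretta and Priola (2013). Our last step is the proof of Harris' theorem by Hairer and Mattingly (2011).

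The closest work in aim is Eberle, Guillin and Zimmer (2019). They combine reflection with a Lyapunov function, for additive Brownian noise, a locally Lipschitz drift and no jumps. What makes a short proof possible for (1.1) is the first moment estimate of Lemma 4.4. It accounts for the drift, the multiplicative noise and the jumps together, and the triangle inequality carries it from small distances to all distances.

Section 2 constructs the solution. Sections 3 and 4 treat the non confluence and Feller properties, Section 5 proves (1.2), and Section 6 proves the main theorem. **The main theorem needs only Section 2, Lemma 4.4, and Sections 5 and 6.** Appendix A is used only to extend the results to equations that are merely weakly well posed.

We keep the standing hypotheses of Xi and Zhu: $c$ is measurable, and $b$, $\sigma$, each $c(\cdot,u)$ and $x\mapsto\|c(x,\cdot)\|_2$ are continuous, where $\|\cdot\|_p$ is the norm of $L^p(\nu)$. By the Riesz–Scheffé lemma, $x\mapsto c(x,\cdot)$ is then continuous into $L^2(\nu)$. Matrices carry the Hilbert–Schmidt norm, and $a=\sigma\sigma^T$. For a pair $x,z$ we write $r=|x-z|$ and $\Delta b=b(x)-b(z)$, and similarly for other coefficients. We put $d_{TV}(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$ and $\|\mu\|_{1+V}=\sup_{|f|\le1+V}|\mu(f)|$. The generator of (1.1) is
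$$\mathcal Lf(x)=\langle Df,b\rangle(x)+\tfrac12\operatorname{tr}(aD^2f)(x)+\int_U\big[f(x+c(x,u))-f(x)-\langle Df(x),c(x,u)\rangle\big]\nu(du).$$
For nonnegative $f\in C^2$, the integrand is at least $-C|c(x,u)|^2$, locally uniformly in $x$. If $\mathcal Lf$ is locally bounded above, the integral of its absolute value is therefore locally bounded. Itô's formula then shows that $f(X)-\int\mathcal Lf(X)\,ds$ is a local martingale.

## 2 Nonexplosion and Pathwise Uniqueness

**Assumption 2.1.** There are $\kappa>0$ and a nondecreasing $C^1$ function $\zeta:[0,\infty)\to[1,\infty)$ with $\int_0^\infty dv/(v\zeta(v)+1)=\infty$ such that
$$2\langle x,b(x)\rangle+|\sigma(x)|^2+\|c(x,\cdot)\|_2^2\le\kappa\big(|x|^2\zeta(|x|^2)+1\big),\qquad x\in\mathbb R^d.$$

An *Osgood modulus* is a nondecreasing concave function $\rho:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $\int_{0+}dv/\rho(v)=\infty$.

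**Assumption 2.2.** There are $\delta_0>0$, an Osgood modulus $\rho$ and constants $\kappa_R>0$ such that one of the following two conditions holds for all $R>0$, $|x|\vee|z|\le R$ and $r\le\delta_0$:

- (a) $2\langle x-z,\Delta b\rangle+|\Delta\sigma|^2\le\kappa_R\,r\rho(r)$ and $\|\Delta c\|_1\le\kappa_R\,\rho(r)$;
- (b) $2\langle x-z,\Delta b\rangle+|\Delta\sigma|^2+\|\Delta c\|_2^2\le\kappa_R\,\rho(r^2)$.

Assumptions 2.3 and 2.5 of Xi and Zhu imply (a) and (b), respectively.

The Euler scheme $X^h$ with step $h\in(0,1]$ starts at $x$ and solves (1.1) with the coefficients evaluated at $\bar X^h(t-)$, where $\bar X^h(t)=X^h(h\lfloor t/h\rfloor)$.

**Theorem 2.3.** *Under Assumptions 2.1 and 2.2, no solution of (1.1) explodes, pathwise uniqueness holds, and there is a strong solution $X$ from every $x$. As $h\to0$, $X^h\to X$ in probability, uniformly on bounded time intervals.*

The proof uses a Bihari type inequality twice.

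**Lemma 2.4.** *Let $\omega$ be positive, continuous and nondecreasing on $[v_0,\infty)$, and put $G(v)=\int_{v_0}^v ds/\omega(s)$. Let $\tau\le T$ be a stopping time. Suppose that on $[0,\tau]$ a process $H\ge v_0$ is the sum of a constant $H(0)$, a drift $\int_0^tA\,ds$ and a local martingale starting at $0$. If $A\le\omega(H)+e$ on $[0,\tau)$, where $e\ge0$, then*
$$\mathbb E\,G(H(\tau))\le G(H(0))+T+\frac1{\omega(v_0)}\,\mathbb E\int_0^\tau e\,ds.$$

*Proof.* Since $G$ is concave, $G(v')-G(v)\le(v'-v)/\omega(v)$. Summing along partitions whose mesh tends to zero gives
$$G(H(t\wedge\tau))\le G(H(0))+\int_0^{t\wedge\tau}\frac{dH(s)}{\omega(H(s-))}.$$
Localize the martingale part, take expectations, and apply Fatou's lemma to $G\ge0$. ∎

*Proof of Theorem 2.3.* We allow $h=0$, in which case $X^0=\bar X^0$ denotes any solution from $x$, up to its explosion time. Fix $T>0$ and let $\tau_R^h=\inf\{t:|X^h(t)|>R\}$. The coefficients are bounded on balls, so
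$$\mathbb E\big[|X^h(t)-\bar X^h(t)|;\ t<\tau_R^h\big]\le C_R\sqrt h.\tag{2.1}$$

*Step 1: exit times.* Take $H=|X^h|^2$, $v_0=0$ and $\omega(v)=\kappa(v\zeta(v)+1)$. When $X^h=y$ and $\bar X^h=p$,
$$A-\omega(H)=2\langle y,b(p)\rangle+|\sigma(p)|^2+\|c(p,\cdot)\|_2^2-\omega(|y|^2).$$
This is nonpositive at $y=p$, and it is Lipschitz in $y$ uniformly for $|y|,|p|\le R$. Hence Lemma 2.4 applies up to $T\wedge\tau_R^h$ with $e=C_R|X^h-\bar X^h|$. By (2.1),
$$\mathbb P\{\tau_R^h\le T\}\le\frac{G(|x|^2)+T+C_{R,T}\sqrt h}{G(R^2)}.\tag{2.2}$$
Since $G(\infty)=\infty$, the case $h=0$ proves nonexplosion.

*Step 2: comparison.* The left sides in Assumption 2.2 are bounded on balls; for $\|\Delta c\|_1$, subdivide the segment from $x$ to $z$. After enlarging $\kappa_R$ we may therefore drop the restriction $r\le\delta_0$.

Let $Y=X^h-X^{h'}$, with both processes driven by the same noise, and let $0<\varepsilon<\eta^2<1$. Define $\Phi(y)=(\varepsilon^2+|y|^2)^{1/2}$ in case (a) and $\Phi(y)=\varepsilon+|y|^2$ in case (b). In case (a), $|D\Phi|\le1$ and $D^2\Phi\le I/\Phi$. Thus, when $Y=y$, the drift of $H=\Phi(Y)$ is at most
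$$\frac{2\langle y,\Delta b\rangle+|\Delta\sigma|^2}{2\Phi(y)}+2\|\Delta c\|_1\quad\text{in case (a)},\qquad 2\langle y,\Delta b\rangle+|\Delta\sigma|^2+\|\Delta c\|_2^2\quad\text{in case (b)},$$
where the differences are taken between $p=\bar X^h$ and $p'=\bar X^{h'}$.

Let $|p|,|p'|\le R$ and $\omega=3\kappa_R\rho$. At $y=p-p'$, the displayed bound is at most $\omega(\Phi(y))$. Both quantities are Lipschitz in $y$ on $\{|y|\le2R\}$, uniformly in $p,p'$, because $\rho$ is Lipschitz on $[\varepsilon,\infty)$. So Lemma 2.4 applies with $v_0=H(0)=\varepsilon$ and
$$e=C_{R,\varepsilon}\big(|X^h-\bar X^h|+|X^{h'}-\bar X^{h'}|\big).$$
Stopping at $T\wedge\tau_R^h\wedge\tau_R^{h'}\wedge\inf\{t:|Y(t)|>\eta\}$, we get
$$\mathbb P\Big\{\sup_{t\le T}|Y(t)|>\eta\Big\}\le\mathbb P\{\tau_R^h\wedge\tau_R^{h'}\le T\}+\frac{T+C_{R,\varepsilon,T}(\sqrt h+\sqrt{h'})}{\int_\varepsilon^{\eta^2}dv/\omega(v)}.$$
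Let $h,h'\to0$, then $\varepsilon\to0$, then $R\to\infty$. By (2.2), the right side tends to zero. Taking $h=h'=0$ proves pathwise uniqueness, and random initial values are handled by conditioning. For positive steps we find that $X^h$ is Cauchy in probability, uniformly on $[0,T]$.

*Step 3: the limit.* The limit $X$ is càdlàg and adapted to the noise. Along a subsequence, the convergence is almost surely locally uniform. Then $\bar X^h(t)\to X(t)$ boundedly at the continuity points of $X$ in $[0,T]$, and so
$$\int_0^T\Big(|b(\bar X^h)-b(X)|+|\sigma(\bar X^h)-\sigma(X)|^2+\|c(\bar X^h,\cdot)-c(X,\cdot)\|_2^2\Big)dt\to0\quad\text{a.s.}$$
Hence the three integrals defining $X^h$ converge in probability to those in (1.1). ∎

## 3 Non Confluence Property

Lemma 2.4 also gives Theorem 3.1 of Xi and Zhu. With $y=x-z$, write
$$\widetilde{\mathcal L}F(x,z)=\langle DF(y),\Delta b\rangle+\tfrac12\operatorname{tr}\big(\Delta\sigma\Delta\sigma^TD^2F(y)\big)+\int_U\big[F(y+\Delta c)-F(y)-\langle DF(y),\Delta c\rangle\big]d\nu.$$

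**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold, and let $x\mapsto x+c(x,u)$ be injective for $\nu$-almost every $u$. Let $F\ge0$ be $C^2$ on $\mathbb R^d\setminus\{0\}$, with $F(y)\to\infty$ as $y\to0$. Suppose that $\widetilde{\mathcal L}F(x,z)\le\psi(F(x-z))$ for $x\ne z$, where $\psi\ge0$ is nondecreasing and concave on $[0,\infty)$. Then solutions driven by the same noise from distinct points almost surely never meet.*

*Proof.* Let $Y$ be the difference of the solutions, and let $T_n=\inf\{t:|Y(t)|<1/n\}$ for $n>1/|Y(0)|$. Injectivity excludes a jump to $0$ at time $T_n$, so Itô's formula applies to $F(Y)$ on $[0,T_n]$. Use Lemma 2.4 with $v_0=0$, $e=0$ and $\omega(v)=(1+\psi(1))(1+v)\ge\psi(v)$, first stopping when either solution leaves a large ball. This gives
$$\mathbb P\{T_n\le T\}\;G\Big(\inf_{0<|y|\le1/n}F(y)\Big)\le G(F(Y(0)))+T.$$
Since $G(\infty)=\infty$, the probability tends to zero as $n\to\infty$. ∎

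## 4 Feller Property

**Assumption 4.1.** From every starting point, (1.1) has a nonexplosive weak solution, and weak solutions (defined up to explosion) are unique in law.

The solutions then form a Markov family, whose semigroup we denote by $P_t$. Fix $x$ and $t>0$, put $h=t/n$, and call $X_k=X^h(kh)$ the *Euler chain*. We shall use the convergence
$$X_n\Rightarrow P_t(x,\cdot),\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P\Big\{\max_{k\le n}|X_k|>R\Big\}=0.\tag{4.1}$$
Under Assumptions 2.1 and 2.2, both Assumption 4.1 and (4.1) follow at once from Theorem 2.3. Appendix A derives (4.1) from Assumption 4.1 alone.

For a continuous $S:\mathbb R^d\to\mathbb R^{d\times d}$ and $x\neq z$, define
$$q_S(x,z)=\frac1{2r}\Big(2\langle x-z,\Delta b\rangle+|\Delta S|^2+\int_U|\Delta c|^2\wedge(4r|\Delta c|)\,d\nu\Big).$$

**Assumption 4.2.** There are $\delta_0>0$, an Osgood modulus $\rho$ and constants $\kappa_R>0$ such that $q_\sigma(x,z)\le\kappa_R\rho(r)$ whenever $|x|\vee|z|\le R$ and $0<r\le\delta_0$.

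The next result contains Theorem 4.4 of Xi and Zhu.

**Theorem 4.3.** *Under Assumptions 4.1 and 4.2, $P_t$ maps $C_b(\mathbb R^d)$ into itself.*

Both this theorem and the next rest on an estimate for the random map
$$M_h(x)=x+hb(x)+S(x)W(h)+\int_0^h\!\!\int_Uc(x,u)\,\widetilde N(ds,du).$$

**Lemma 4.4.** *As $h\to0$, uniformly for distinct $x,z$ in a fixed ball,*
$$\mathbb E|M_h(x)-M_h(z)|\le r+h\,q_S(x,z)+o(h).$$

*Proof.* Let $y=x-z$ and $U_1=\{u:|\Delta c|>4r\}$. The compensated integral of $\Delta c$ over $U_1$ has first absolute moment at most $2h\int_{U_1}|\Delta c|\,d\nu$. This is exactly the contribution of $U_1$ to $hq_S$.

The rest of $M_h(x)-M_h(z)$ has mean $y+h\Delta b$ and total variance $hv$, where $v=|\Delta S|^2+\int_{U\setminus U_1}|\Delta c|^2d\nu$. Its first absolute moment is at most
$$\big(|y+h\Delta b|^2+hv\big)^{1/2}\le r+h\,\frac{2\langle y,\Delta b\rangle+v}{2r}+h\min\Big\{\frac{h|\Delta b|^2}{2r},\ 2|\Delta b|\Big\}.$$
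The first entry of the minimum comes from $\sqrt A\le(A+r^2)/(2r)$. For the second, bound the left side by $(r^2+hv)^{1/2}+h|\Delta b|$ before using that inequality. The first entry is $O(\sqrt h)$ for $r\ge\sqrt h$. The second is $o(1)$ for $r<\sqrt h$, by uniform continuity of $b$ on the ball. ∎

*Proof of Theorem 4.3.* Fix $R,\varepsilon>0$ and $0<\eta<\delta_0\wedge1$, and put $F(r)=\int_0^rdv/\rho(\varepsilon+v)$. Drive the Euler chains $X_k,Z_k$ from $x,z$ by the same noise, and let $r_k=|X_k-Z_k|$. Let $m$ be the first $k$ with $|X_k|>R$ or $r_k\ge\eta$.

By concavity of $F$ and Lemma 4.4 with $S=\sigma$, the conditional mean increment of $F(r_k)$ is at most $\kappa_{R+1}h+o(h)$ for $k<m$. Hence
$$F(\eta)\,\mathbb P\{r_{m\wedge n}\ge\eta\}\le F(|x-z|)+\kappa_{R+1}t+o(1).$$
For every $1$-Lipschitz $f$ with values in $[0,1]$, (4.1) now gives
$$\limsup_{z\to x}|P_tf(x)-P_tf(z)|\le\eta+\frac{\kappa_{R+1}t}{F(\eta)}+\limsup_{n\to\infty}\mathbb P\Big\{\max_{k\le n}|X_k|>R\Big\}.$$
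Let $\varepsilon\to0$, so that $F(\eta)\to\infty$. Then let $R\to\infty$ and $\eta\to0$. It follows that $P_t(z,\cdot)\Rightarrow P_t(x,\cdot)$ as $z\to x$. ∎

## 5 Strong Feller Property

The following is Assumption 5.1 of Xi and Zhu.

**Assumption 5.1.** There is $\lambda_0>0$ with $a\ge\lambda_0I$. With $S=(a-\lambda_0I)^{1/2}$, there are $\delta_0,\kappa_0>0$ and a function $\vartheta\ge0$ with $\vartheta(0+)=0$ such that $q_S(x,z)\le\kappa_0\vartheta(r)$ whenever $0<r\le\delta_0$.

Choose $\delta\in(0,\delta_0]$ such that $\kappa_0\vartheta\le1$ on $(0,\delta]$, and set
$$t_0=\frac\delta4\wedge\lambda_0,\qquad\varphi(v)=\frac{\int_0^ve^{-w-w^2/2}\,dw}{\int_0^\infty e^{-w-w^2/2}\,dw},\qquad g(s,r)=\varphi\Big(\frac r{\sqrt{2\lambda_0s}}\Big).$$

**Theorem 5.2.** *Under Assumptions 4.1 and 5.1, for all $t>0$ and $x,z\in\mathbb R^d$,*
$$d_{TV}\big(P_t(x,\cdot),P_t(z,\cdot)\big)\le g(t\wedge t_0,|x-z|)<1.$$
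*In particular, for bounded measurable $f$,*
$$|P_tf(x)-P_tf(z)|\le\frac{2\varphi'(0)}{\sqrt{2\lambda_0(t\wedge t_0)}}\,\|f\|_\infty\,|x-z|.$$

The second assertion is Theorem 5.2 of Xi and Zhu. For small $t$ the constant here has order $t^{-1/2}$, where their proof gives $t^{-1}$.

The function $g(s,\cdot)$ is increasing and concave on $[0,\infty)$. For each $\varepsilon>0$, every derivative of $g$ is bounded on $[\varepsilon,\infty)\times\mathbb R$. Since $\varphi''(v)=-(1+v)\varphi'(v)$, we have, with $v=r/\sqrt{2\lambda_0s}$,
$$2\lambda_0g_{rr}+\Big(1+\frac r\delta\Big)g_r-g_s=\frac{\varphi'(v)}s\Big[\sqrt{\frac s{2\lambda_0}}-1+\Big(\frac s\delta-\frac12\Big)v\Big]\le0\tag{5.1}$$
for $r\ge0$ and $0<s\le2t_0$. The next lemma transfers this inequality to one Euler step.

**Lemma 5.3.** *Under Assumption 5.1, the Euler steps from $x$ and $z$ have a coupling $(X_1,Z_1)$, measurable in $(x,z)$, such that*
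$$\mathbb E\,g(s,|X_1-Z_1|)\le g(s+h,|x-z|)+o(h).$$
*For fixed $R,\varepsilon>0$, the error is uniform in $|x|\vee|z|\le R$ and $s\in[\varepsilon,2t_0]$.*

*Proof.* Put $Y=M_h(x)-M_h(z)$ and $r'=|Y|$. Let $O=I-2YY^T/|Y|^2$ if $r'>h^{1/4}$, and let $O=I$ otherwise. With an independent standard normal vector $\xi$, define
$$X_1=M_h(x)+\sqrt{\lambda_0h}\,\xi,\qquad Z_1=M_h(z)+\sqrt{\lambda_0h}\,O\xi.$$
Given $(W,\widetilde N)$, the vector $O\xi$ is standard normal. Since $S^2+\lambda_0I=a$, both marginals are Euler steps.

*The map $M_h$.* Cut the segment from $x$ to $z$ into $\lceil r/\delta\rceil$ equal pieces. On each piece $q_S\le1$, so Lemma 4.4 and the triangle inequality give
$$\mathbb E\,r'\le r+h(1+r/\delta)+o(h).\tag{5.2}$$
Local boundedness of the coefficients also gives $\mathbb E|r'-r|\le C\sqrt h$.

*The Gaussian part.* If $r'\le h^{1/4}$, then $|X_1-Z_1|=r'$. Otherwise $|X_1-Z_1|=|r'+\chi|$, where $\chi$ is conditionally normal with mean $0$ and variance $4\lambda_0h$. Removing this absolute value changes the expectation of $g$ by at most
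$$C\,\mathbb E\big[|\chi|;\ |\chi|>h^{1/4}\big]\le Ch^{-3/4}\,\mathbb E\chi^4=o(h).$$
Apply Taylor's formula in $\chi$, and then bound $g(s,r')$ by the tangent line at $r$. We obtain
$$\mathbb E\,g(s,|X_1-Z_1|)\le g(s,r)+g_r(s,r)(\mathbb E\,r'-r)+2\lambda_0h\,\mathbb E\big[g_{rr}(s,r');\ r'>h^{1/4}\big]+o(h).\tag{5.3}$$

**Case 1: $r\ge2h^{1/4}$.** Here $\mathbb P\{r'\le h^{1/4}\}\le Ch^{1/4}$, so the last expectation in (5.3) equals $g_{rr}(s,r)+o(1)$. By (5.2) and (5.1), the right side of (5.3) is at most
$$g(s,r)+hg_s(s,r)+o(h)=g(s+h,r)+o(h).$$

**Case 2: $r<2h^{1/4}$.** Lemma 4.4 and $\vartheta(0+)=0$ give $\mathbb E\,r'\le r+o(h)$. Since $g_{rr}\le0$ on $[0,\infty)$, the right side of (5.3) is at most $g(s,r)+o(h)$. This equals $g(s+h,r)+o(h)$, because $|g_s|\le Cr$. ∎

*Proof of Theorem 5.2.* The total variation distance is nonincreasing in $t$, so we may assume $t\le t_0$. Fix $\varepsilon\in(0,t_0]$, put $h=t/n$, and iterate the coupling of Lemma 5.3. Let $E_k$ be the event that $|X_j|\vee|Z_j|\le R$ for all $j<k$. By the lemma, the quantity
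$$\mathbb E\big[g(\varepsilon+t-kh,|X_k-Z_k|);\ E_k\big]$$
increases by at most $o(h)$ at each step. Therefore
$$\mathbb E\big[g(\varepsilon,|X_n-Z_n|);\ E_n\big]\le g(\varepsilon+t,|x-z|)+o(1).$$

Let $f$ be $L$-Lipschitz with values in $[0,1]$. Concavity and monotonicity give $1\wedge(Lr)\le g(\varepsilon,r)/g(\varepsilon,1/L)$ for all $r\ge0$. Hence
$$|\mathbb Ef(X_n)-\mathbb Ef(Z_n)|\le\frac{g(\varepsilon+t,|x-z|)+o(1)}{g(\varepsilon,1/L)}+\mathbb P(E_n^c).$$
Let $n\to\infty$ and then $R\to\infty$, applying (4.1) to each chain. Finally let $\varepsilon\to0$, so that $g(\varepsilon,1/L)\to1$. We obtain $|P_tf(x)-P_tf(z)|\le g(t,|x-z|)$. The supremum of the left side over all Lipschitz $f$ with values in $[0,1]$ is the total variation distance. ∎

## 6 Exponential Ergodicity

We now prove the main theorem.

**Theorem 6.1.** *Let Assumptions 2.1, 2.2 and 5.1 hold. Suppose that $V\in C^2(\mathbb R^d)$ is nonnegative, that $V(x)\to\infty$ as $|x|\to\infty$, and that $\mathcal LV\le-\alpha V+\beta$ for some $\alpha,\beta>0$. Then there is a unique invariant probability measure $\pi$, and there are $C<\infty$ and $\theta\in(0,1)$ such that*
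$$\|P_t(x,\cdot)-\pi\|_{1+V}\le C(1+V(x))\,\theta^t,\qquad t\ge0,\quad x\in\mathbb R^d.$$

*Proof.* We follow Hairer and Mattingly (2011). Itô's formula for $e^{\alpha t}V(X(t))$, localization and Fatou's lemma give
$$P_tV\le e^{-\alpha t}V+B,\qquad B=\beta/\alpha.\tag{6.1}$$
Put $\gamma=e^{-\alpha t_0}$ and $\Sigma=V(x)+V(z)$, and choose $A$ with $\gamma A+2B<A$. The set of pairs $\{\Sigma\le A\}$ is bounded. By Theorem 5.2, there is $p\in(0,1)$ such that $d_{TV}(P_{t_0}(x,\cdot),P_{t_0}(z,\cdot))\le p$ on this set. Let $\eta=(1-p)/(4B)$.

Suppose that $f$ is measurable and $|f(x)-f(z)|\le1+\eta\Sigma$ for all $x,z$. A maximal coupling of the two laws at time $t_0$, together with (6.1), gives
$$|P_{t_0}f(x)-P_{t_0}f(z)|\le d_{TV}\big(P_{t_0}(x,\cdot),P_{t_0}(z,\cdot)\big)+\eta(\gamma\Sigma+2B)\le\theta_0(1+\eta\Sigma),\tag{6.2}$$
where
$$\theta_0=\max\Big\{\frac{1+p}2,\ \gamma,\ \frac{1+\eta(\gamma A+2B)}{1+\eta A}\Big\}<1.$$
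Indeed, for $\Sigma\le A$ the middle expression in (6.2) is at most $(1+p)/2+\gamma\eta\Sigma$. For $\Sigma>A$, use the fact that $(1+\eta(\gamma\Sigma+2B))/(1+\eta\Sigma)$ decreases in $\Sigma$.

Now let $|f|\le1+V$, and write $t=nt_0+s$ with $0\le s<t_0$. By (6.1), $|P_sf(x)-P_sf(z)|\le C(1+\eta\Sigma)$. Applying (6.2) $n$ times gives, with $\theta=\theta_0^{1/t_0}$,
$$\|P_t(x,\cdot)-P_t(z,\cdot)\|_{1+V}\le C\theta^t\big(1+V(x)+V(z)\big).$$
For any $s\ge0$, integrate against $P_s(0,dz)$ and use (6.1) again:
$$\|P_t(x,\cdot)-P_{t+s}(0,\cdot)\|_{1+V}\le C\theta^t(1+V(x)).\tag{6.3}$$

Taking $x=0$ shows that $P_t(0,\cdot)$ is Cauchy in the complete norm $\|\cdot\|_{1+V}$. Its limit $\pi$ is a probability measure, and it is invariant because $\pi P_s=\lim_{t\to\infty}P_{t+s}(0,\cdot)=\pi$. Letting $s\to\infty$ in (6.3) gives the stated bound. Finally, if $\mu$ is an invariant probability measure and $f$ is bounded, then $\mu(f)=\mu(P_tf)\to\pi(f)$ by bounded convergence. Hence $\mu=\pi$. ∎

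**Remark 6.2.** Theorem 6.6 of Xi and Zhu is contained in the case where $\zeta\equiv1$ and Assumption 2.2(b) holds. In their proof these two restrictions come from the irreducibility lemma. Here Assumptions 2.1 and 2.2 serve only to supply Assumption 4.1 and (4.1). By Appendix A, they may be replaced by Assumption 4.1.

## Appendix A. Euler Chains under Weak Well-Posedness

We derive (4.1) from Assumption 4.1 using two general results, neither of which is needed for Theorem 6.1.

First, a solution of the martingale problem for $(\mathcal L,C_c^\infty)$ can be realized as a weak solution of (1.1) (Kurtz, 2011, Theorem 2.3). Xi and Zhu use this fact as well. Applied up to the exit times of balls, it shows that Assumption 4.1 makes the *martingale local problem* well posed. In that problem, explosion is allowed and the martingale property is required up to the exit time of each bounded open set.

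Second, we use the following case of Gradinaru and Haugomat (2017, Theorem 3.2). Suppose that $\mathcal L$ maps $C_c^\infty(\mathbb R^d)$ into $C(\mathbb R^d)$ and has a well-posed martingale local problem. Let $T_h:C_0\to C_b$ be transition operators such that $h^{-1}(T_hf-f)\to\mathcal Lf$ locally uniformly for every $f\in C_c^\infty$. Then the chains started at $x$ and run with time step $h$ converge in law, in the local Skorokhod topology, to the solution started at $x$.

For the Euler chain, continuity of $\mathcal Lf$ and $T_hf$ follows from the standing hypotheses. Let $\mathcal L_x$ be $\mathcal L$ with its coefficients frozen at $x$. The function $\mathcal L_xf$ is Lipschitz, uniformly for $x$ in a ball. Itô's formula therefore gives, uniformly on that ball,
$$\frac{T_hf(x)-f(x)}h=\frac1h\int_0^h\mathbb E\,\mathcal L_xf(X^h(s))\,ds=\mathcal Lf(x)+O(\sqrt h).$$
So the convergence theorem applies. The limit process does not explode and almost surely has no jump at the fixed time $t$, which gives both parts of (4.1). ∎

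## References

Andrews, B. and Clutterbuck, J. (2009). Time-interior gradient estimates for quasilinear parabolic equations. *Indiana Univ. Math. J.* 58.

De Bortoli, V. and Durmus, A. (2019). Convergence of diffusions and their discretizations: from continuous to discrete processes and back. arXiv:1904.09808.

Eberle, A. (2016). Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* 166.

Eberle, A., Guillin, A. and Zimmer, R. (2019). Quantitative Harris-type theorems for diffusions and McKean–Vlasov processes. *Trans. Amer. Math. Soc.* 371.

Eberle, A. and Majka, M. B. (2019). Quantitative contraction rates for Markov chains on general state spaces. *Electron. J. Probab.* 24.

Gradinaru, M. and Haugomat, T. (2017). Lévy-type processes: convergence and discrete schemes. arXiv:1707.02889.

Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*. Birkhäuser.

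Krylov, N. V. (1990). A simple proof of the existence of a solution of Itô's equation with monotone coefficients. *Theory Probab. Appl.* 35.

Kunwai, K. and Zhu, C. (2020). On Feller and strong Feller properties and irreducibility of regime-switching jump diffusion processes with countable regimes. arXiv:2002.01422.

Kurtz, T. G. (2011). Equivalence of stochastic equations and martingale problems. In *Stochastic Analysis 2010*. Springer.

Lan, G. and Wu, J.-L. (2014). Existence and uniqueness of global strong solutions for SDEs with jumps under a new sufficient condition. arXiv:1404.1208.

Lindvall, T. and Rogers, L. C. G. (1986). Coupling of multidimensional diffusions by reflection. *Ann. Probab.* 14.

Majka, M. B. (2019). Transportation inequalities for non-globally dissipative SDEs with jumps via Malliavin calculus and coupling. *Ann. Inst. Henri Poincaré Probab. Stat.* 55.

Porretta, A. and Priola, E. (2013). Global Lipschitz regularizing effects for linear and nonlinear parabolic equations. *J. Math. Pures Appl.* 100.

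Priola, E. and Wang, F.-Y. (2006). Gradient estimates for diffusion semigroups with singular coefficients. *J. Funct. Anal.* 236.

Qiao, H. (2014). Exponential ergodicity for SDEs with jumps and non-Lipschitz coefficients. *J. Theoret. Probab.* 27.

Xi, F. and Zhu, C. (2019). Jump type stochastic differential equations with non-Lipschitz coefficients: non confluence, Feller and strong Feller properties, and exponential ergodicity. *J. Differential Equations* 266. arXiv:1706.01393.
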